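\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[$2$-knots with periodic monodromy]{$2$-knots with periodic monodromy of order greater than two are not determined by their exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-trivial fibered $2$-knot with periodic monodromy of order $n$ is determined by its exterior if and only if $n=2$. This settles the cases left open by Gordon, Plotnick and Hillman, and decides the question for every twist spin. The method also shows that no $2$-knot with a finite knot quandle of type greater than two is determined by its exterior.
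\end{abstract}

\section{Introduction}

A \emph{$2$-knot} is a locally flat $2$-sphere $K$ in $S^4$. Its \emph{exterior} $E(K)$ is the complement of an open tubular neighborhood. Two $2$-knots are \emph{equivalent} if a homeomorphism of $S^4$ takes one onto the other, with no condition on orientations. This paper concerns the extent to which $E(K)$ determines $K$.

Consider the following conditions on $2$-knots $K$ and $K'$:
\begin{enumerate}
\item[(a)] $E(K)$ and $E(K')$ are homeomorphic.
\item[(b)] $K$ and $K'$ are equivalent.
\end{enumerate}
Condition (b) implies (a), and for $1$-knots the converse is a theorem of Gordon and Luecke \cite{GL}. For $2$-knots, Gluck \cite{Gl} showed that (a) forces $K'$ to be equivalent to $K$ or to one other knot $K^*$, the \emph{Gluck twist} of $K$. One calls $K$ \emph{reflexive} if $K$ and $K^*$ are equivalent.

The first non-reflexive $2$-knots were twist spins \cite{Go}. These are fibered, and their monodromies have finite order. Plotnick \cite{Pl} proved that a non-trivial fibered $2$-knot with monodromy of odd order is never reflexive. Hillman \cite[Chapter 18]{Hi} records it as plausible, but unknown, that the same holds for every order greater than two. We prove this in Theorem~\ref{theo:main}. It follows from Theorem~\ref{theo:count}, which gives an obstruction to reflexivity for all connected sums of such knots.

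Our starting point is the work of Tanaka and Taniguchi \cite{TT}. They showed that the order of the monodromy can be read from the knot quandle, as its \emph{type}. We promote an isomorphism of knot quandles to an equivariant map between fibers. The degree of this map is congruent, modulo the type, to its degree on the branch circle. Both degrees are $\pm1$, so they are equal when the type exceeds two. This equality rules out a Gluck twist.

\begin{remark}
A fibered $2$-knot with monodromy of order $n$ comes from the $n$-fold cyclic branched covering of a $1$-knot $k$ (Lemma~\ref{lemm:structure}). Gordon \cite{Go} proved that $2$-twist spins are reflexive, and that odd twist spins are not if the branched covering is covered by $\R^3$. After Plotnick's theorem for odd $n$, Hillman and Plotnick \cite{HP} treated all $n\ge3$ when $k$ is a torus knot or a hyperbolic knot. Thus the open case was that of even $n\ge4$ with $k$ a satellite or composite knot. Our proof covers all $n\geq 3$ at once and does not use these results.
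\end{remark}

\begin{remark}
Detecting the Gluck twist through the Hopf map is an idea found in \cite{CS,Go,Su}. The degree congruence is a case of the equivariant Hopf theorem \cite[II.4]{tD}. Our treatment of spherical fibers is close in spirit to the obstruction theory of Hendriks \cite{He}.
\end{remark}

Section~\ref{sec:pre} recalls knot quandles and expresses the Gluck twist in terms of maps to $S^3$. Section~\ref{sec:main} proves the main result from Proposition~\ref{prop:key}. Section~\ref{sec:finite} applies that proposition to $2$-knots with finite knot quandles, fibered or not. The proposition is proved in Appendix~\ref{app:proof}.

\section{Preliminaries}\label{sec:pre}

The \emph{type} of a quandle is the least $n>0$ such that the $n$-th power of every right translation $x\mapsto x*y$ is the identity. For an automorphism $\psi$ of a group $H$, the quandle $\mathrm{GAlex}(H,\psi)$ is the set $H$ with the operation $x*y=\psi(xy^{-1})y$. Its type is the order of $\psi$ \cite[Proposition 2.1]{TT}.

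Let $K$ be an oriented $2$-knot with group $G=G(K)$, commutator subgroup $G'$ and meridian $t$. Put $\psi(g)=t^{-1}gt$ for $g\in G'$. The knot quandle $Q(K)$ is the coset quandle $\langle t\rangle\backslash G$ \cite{Jo}. Taking representatives in $G'$ gives
\[
Q(K)\cong\mathrm{GAlex}(G',\psi).
\]
Hence $Q(K)$ is finite if and only if $G'$ is finite, and its type is the order of $\psi$.

Put $V=\C\times\R$ and $R_\theta(z,y)=(e^{i\theta}z,y)$. Let $D^3$ be the unit ball of $V$, and let $S^1=\R/\Z$. Surgery on $K$ gives the closed manifold
\[
M(K)=E(K)\cup (D^3\times S^1).
\]
It has the homology of $S^1\times S^3$, and its fundamental group is $G(K)$. We take the base point on the \emph{core} $0\times S^1$, which represents $t$.

Surgery along the inclusion $e\colon D^3\times S^1\to M(K)$ recovers $K$. Surgery along $(v,r)\mapsto e(R_{2\pi r}v,r)$ gives $K^*$. The ambient manifold of $K^*$ is a homotopy $4$-sphere, hence is homeomorphic to $S^4$ \cite{FQ}. So $M(K^*)=M(K)$, and only the framing of the core has changed.

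Define $u_K\colon M(K)\to D^3/\partial D^3=S^3$ by projecting $D^3\times S^1$ to $D^3$ and collapsing $E(K)$. For a space $N$ homotopy equivalent to a $4$-complex, the set $[N,S^3]$ is an abelian group, natural in $N$. Composition with a map $S^3\to S^3$ of degree $-1$ acts on it as $-1$.

\begin{lemm}\label{lemm:cohomotopy}
The group $[M(K),S^3]$ is the direct sum of an infinite cyclic group generated by $u_K$ and a group of order two. If $\vartheta$ denotes the element of order two, then $u_{K^*}=u_K+\vartheta$.
\end{lemm}

\begin{proof}
Put $N=M(K)$. Steenrod's classification \cite{St} gives an exact sequence
\[
H^2(N;\Z)\xrightarrow{Sq^2}H^4(N;\Z/2)\to[N,S^3]\to H^3(N;\Z)\to0 .
\]
The first group is zero. The image of $u_K$ is dual to the core, so it generates $H^3(N;\Z)\cong\Z$. This proves the first assertion.

Both $u_K$ and $u_{K^*}$ factor through $N/E(K)\simeq S^3\vee S^4$, and they agree on $S^3$. On $S^4$ they differ by the image of the generator of $\pi_1SO(3)$ under the $J$-homomorphism, which generates $\pi_4(S^3)$. Since $N\to S^4$ has degree $\pm1$, their difference is $\vartheta$.
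\end{proof}

\begin{lemm}\label{lemm:reflexive}
If $K$ is reflexive, then there is a based homeomorphism $h$ of $M(K)$ such that $h_*(t)=t^{\pm1}$ and $h^*u_K=\pm u_K+\vartheta$.
\end{lemm}

\begin{proof}
Take an equivalence from $K$ to $K^*$. By the uniqueness of normal bundles \cite[Section 9.3]{FQ}, we may assume that it is a bundle map on the tubular neighborhoods $S^2\times D^2$. Every map $S^2\to O(2)$ is null-homotopic. So we may assume that the bundle map is $a\times b$, with $a$ a homeomorphism of $S^2$ and $b\in O(2)$ fixing the base point of $S^1$.

Restrict the equivalence to the exterior, and extend it over $D^3\times S^1$ by $\mathrm{cone}(a)\times b$. The resulting homeomorphism $h$ preserves the core and satisfies $h^*u_{K^*}=\pm u_K$. Since $h^*\vartheta=\vartheta$, Lemma~\ref{lemm:cohomotopy} gives the formula.
\end{proof}

\section{Gluck twists of $2$-knots with periodic monodromy}\label{sec:main}

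We say that $K$ has \emph{periodic monodromy of order $n$} if $E(K)$ is the mapping torus of a diffeomorphism of order $n$ of a once punctured closed $3$-manifold. The goal of this section is the following.

\begin{theo}\label{theo:main}
A non-trivial $2$-knot with periodic monodromy of order $n$ is reflexive if and only if $n=2$.
\end{theo}

We first describe these knots. Let $F$ be a closed connected orientable $3$-manifold. Let $\varphi$ be an orientation preserving diffeomorphism of $F$ of order $n\ge2$, with a fixed base point. Identify an invariant neighborhood of this point with $V$, so that $\varphi$ acts there as $R_\theta$ for a chosen real number $\theta$. Put
\[
N=(F\times\R)/\bigl((x,r+1)\sim(\varphi(x),r)\bigr),\qquad e(v,r)=[R_{-r\theta}v,r].
\]
If the core of $e$ normally generates $\pi_1(N)$, then surgery along $e$ gives a $2$-knot $K(F,\varphi,\theta)$. We call $n$ its \emph{order}. Its surgered manifold is $N$, we have $G'=\pi_1(F)$ and $\psi=\varphi_*$, and its class $u$ is represented by
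\begin{equation}\label{eq:u}
[x,r]\longmapsto R_{r\theta}\,w(x).
\end{equation}
Here $w\colon F\to V\cup\{\infty\}=S^3$ is the identity on $V$ and sends all other points to $\infty$.

Replacing $\theta$ by $\theta+2\pi$ is the Gluck twist. A smooth orientation preserving periodic map of $S^2$ is conjugate to a rotation. So, by Gluck's theorem, every non-trivial $2$-knot with periodic monodromy is equivalent to some $K(F,\varphi,\theta)$. Zeeman's fibration \cite{Ze} exhibits the $n$-twist spin $\tau^n(k)$ in this form with $\theta=\pm2\pi/n$. Other values of $\theta$ give the branched twist spins \cite{Pa,Pl}.

The following changes preserve the knot, and preserve $u$ up to sign:
\begin{enumerate}
\item[(i)] composing the chart with $(z,y)\mapsto(z,-y)$;
\item[(ii)] composing the chart with $(z,y)\mapsto(\bar z,y)$, and replacing $\theta$ by $-\theta$;
\item[(iii)] replacing $(\varphi,\theta)$ by $(\varphi^{-1},-\theta)$ by means of $[x,r]\mapsto[x,-r]$, which inverts $t$.
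\end{enumerate}
If $n\ge3$, then $\cos(\theta/2)\neq0$. We call $K(F,\varphi,\theta)$ \emph{positive} or \emph{negative} according to the sign of this number. The changes (i)--(iii) preserve the sign, and the Gluck twist reverses it. Twist spins of order $n\geq 3$ are positive.

The first part of the next lemma goes back to Plotnick \cite{Pl}.

\begin{lemm}\label{lemm:structure}
Let $K=K(F,\varphi,\theta)$ have order $n$. Then $F\to F/\varphi$ is the $n$-fold cyclic covering of $S^3$ branched along a $1$-knot $k$. If $k=k_1\#k_2$, then $K=K(F_1,\varphi_1,\theta)\#K(F_2,\varphi_2,\theta)$, where $F_i$ is the $n$-fold cyclic branched covering of $k_i$.
\end{lemm}

\begin{proof}
The orbifold $F/\varphi$ has a link as singular set, and its orbifold group is $G(K)/\langle t^n\rangle$. Let $k$ be the singular component through the base point. Its local group has order $n$ and is generated by the image of $t$. Since $t$ normally generates, erasing $k$ from the singular set leaves an orbifold with trivial group. The underlying manifold is therefore simply connected, and is $S^3$ by the Poincar\'e conjecture. There is no other singular component, because one with local group $\Z/l$ would make $\Z/l$ a quotient of this trivial group.

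For the second part, choose a summing sphere for $k$ through the base point. Its preimage is an invariant sphere $S$, and we may assume that $S\cap V$ is the plane $y=0$. The mapping torus of the disk $S\setminus\operatorname{int}D^3$ is a solid torus in $E(K)$. Together with $(S\cap\partial D^3)\times D^2$, it forms a $3$-sphere meeting $K$ in an unknotted circle. Capping either side with a trivial ball pair amounts to capping the corresponding side of $S$ with a ball on which $\varphi$ is a rotation. The chart and $\theta$ do not change.
\end{proof}

In particular, $\varphi$ fixes a circle $A$, and $\langle\varphi\rangle$ acts freely on $F\setminus A$. If $k$ is prime, then $F$ is irreducible, by the equivariant sphere theorem \cite{MY}. We use the following result of Tanaka and Taniguchi.

\begin{theo}[{\cite[Proposition 3.2 and Theorem B.1]{TT}}]\label{theo:type}
If $k$ is non-trivial, then $\varphi_*$ has order exactly $n$ on $\pi_1(F)$. Equivalently, the knot quandle of $K(F,\varphi,\theta)$ has type $n$.
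\end{theo}

The next proposition is proved in Appendix~\ref{app:proof}. We write $I^*$ for the binary icosahedral group.

\begin{prop}\label{prop:key}
For $i=0,1$, let $K_i=K(F_i,\varphi_i,\theta_i)$ have order $n\ge3$, with $F_i$ irreducible and different from $S^3$. Put $u_i=u_{K_i}$. Let $\alpha\colon G(K_0)\to G(K_1)$ be an isomorphism with $\alpha(t)=t^{\pm1}$.

Let $N$ be a closed $4$-manifold with the homology of $S^1\times S^3$, and let $g_i\colon N\to M(K_i)$ be based maps with $g_{1*}=\alpha\circ g_{0*}$ on $\pi_1$. Suppose that both maps act on $H_3\cong\Z$ as multiplication by $\pm m$, where $m$ is odd, and is prime to $15$ if $\pi_1(F_0)\cong I^*$. Then
\[
g_1^*u_1=g_0^*(\pm u_0+\delta\vartheta),
\]
where $\delta=0$ if $K_0$ and $K_1$ have the same sign, and $\delta=1$ otherwise.
\end{prop}

\begin{theo}\label{theo:count}
Let $K=K_1\#\cdots\#K_q$, where $K_i=K(F_i,\varphi_i,\theta_i)$ has order $n_i\ge2$ and $F_i$ is irreducible and different from $S^3$. If $K$ is reflexive, then for every $n\ge3$ there are as many positive summands of order $n$ as negative ones.
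\end{theo}

\begin{proof}
Put $P_i=\pi_1(F_i)$. Using (iii) to match the meridians, we have
\[
G(K)=(P_1*\cdots*P_q)\rtimes\langle t\rangle .
\]
The exterior of any $2$-knot maps to $D^3\times S^1$ by a map that is the identity on the boundary. Apply such maps to all summands except $K_i$. This gives a map $c_i\colon M(K)\to M(K_i)$ that sends exterior to exterior and is the identity on the neighborhood $D^3\times S^1$ of the core. It is a homology isomorphism, and
\[
c_i^*u_{K_i}=u_K,\qquad c_i^*\vartheta=\vartheta .
\]
On $\pi_1$ it is onto, and its kernel is the normal closure of the $P_l$ with $l\ne i$.

Suppose that $K$ is reflexive, and take $h$ as in Lemma~\ref{lemm:reflexive}. Each $P_i$ is non-trivial, freely indecomposable and not infinite cyclic. By the Kurosh subgroup theorem, there is a permutation $\sigma$ such that $h_*(P_i)$ is conjugate to $P_{\sigma(i)}$ for all $i$.

Fix $i$ and put $j=\sigma(i)$. Then $h_*$ carries the kernel of $c_{i*}$ onto that of $c_{j*}$. It therefore induces an isomorphism $\alpha\colon G(K_i)\to G(K_j)$ with $\alpha(t)=t^{\pm1}$. The knot quandles of $K_i$ and $K_j$ thus have the same type, and Theorem~\ref{theo:type} gives $n_i=n_j$.

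If $n_i\ge3$, apply Proposition~\ref{prop:key} to the maps $c_i$ and $c_j\circ h$, with $m=1$. We obtain
\[
\pm u_K+\vartheta=h^*u_K=(c_j\circ h)^*u_{K_j}=\pm u_K+\delta\vartheta .
\]
Hence $\delta=1$, and $K_i$ and $K_j$ have opposite signs. So $\sigma$ exchanges the positive and the negative summands of each order $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Write $K=K(F,\varphi,\theta)$. The $1$-knot $k$ of Lemma~\ref{lemm:structure} is non-trivial, since otherwise $E(K)$ would be $D^3\times S^1$. Decompose $k$ into prime knots. By the same lemma, $K$ is a non-empty connected sum as in Theorem~\ref{theo:count}, in which all summands have the same $n$ and the same $\theta$. If $n\ge3$, they all have the same sign, so $K$ is not reflexive.

If $n=2$, then $\varphi=\varphi^{-1}$ and $-\theta\equiv\theta+2\pi\pmod{4\pi}$. So (iii) identifies $K$ with $K^*$.
\end{proof}

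\begin{cor}\label{cor:twist}
Let $k,k_1,\dots,k_q$ be non-trivial $1$-knots.
\begin{enumerate}
\item[$(1)$] For $n\ge0$, the twist spin $\tau^n(k)$ is reflexive if and only if $n\le2$.
\item[$(2)$] If all $n_i\ge2$, then $\tau^{n_1}(k_1)\#\cdots\#\tau^{n_q}(k_q)$ is reflexive if and only if all $n_i$ equal $2$.
\end{enumerate}
\end{cor}

\begin{proof}
Spun knots are reflexive \cite{Gl}, and $1$-twist spins are trivial \cite{Ze}. The rest of (1) is Theorem~\ref{theo:main}. In (2), decompose each $k_i$ into prime knots. Every summand of order at least $3$ is positive, so Theorem~\ref{theo:count} applies if there is one. Otherwise the sum is itself a $2$-twist spin.
\end{proof}

The Gluck twist of $\tau^n(k)$ lies in the standard smooth $S^4$ \cite{Go,Pa}. So every non-trivial $k$ and every $n\ge3$ give two smooth $2$-knots in $S^4$ that have diffeomorphic exteriors and are not even topologically equivalent.

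\begin{remark}
In Theorem~\ref{theo:main} it is not enough to assume that the monodromy has order $n$ on the fundamental group. Let $J=\tau^n(k)$ with $k$ non-trivial and $n\ge3$. The Gluck twist of a connected sum is the sum of the Gluck twists, so $J\#J^*$ is reflexive. By Corollary~\ref{cor:twist}, $J\#J$ is not. These two fibered knots have isomorphic knot quandles, of type $n$.
\end{remark}

\section{$2$-knots whose knot quandles are finite}\label{sec:finite}

For finite knot quandles, no assumption on the monodromy is needed. The knot need not even be fibered.

\begin{theo}\label{theo:finite}
A $2$-knot whose knot quandle is finite and has type at least $3$ is not reflexive.
\end{theo}

Regard $S^3$ as the group of unit quaternions. Let $P\subset S^3$ be the quaternion group $Q_8$, the binary tetrahedral group $T^*$, or $I^*$. Its order is divisible by $8$, and its centralizer in $S^3$ is $\{\pm1\}$. If $a\in S^3$ normalizes $P$, then $x\mapsto axa^{-1}$ induces a based isometry $\varphi_a$ of $P\backslash S^3$. This isometry acts on $\pi_1=P$ as conjugation by $a$.

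Every automorphism of $Q_8$ or $T^*$ arises in this way, with $a$ in the binary octahedral group. So does every inner automorphism of $I^*$.

We have $H_2(P)=0$, and $H_3(P)\cong\Z/|P|$ is generated by the class of $P\backslash S^3$. Let $\Pi$ be the fundamental group of the mapping torus of $\varphi_a$. The Wang sequence shows that
\begin{equation}\label{eq:H3}
H_3(\Pi)\cong H_3(P)\cong\Z/|P|,\quad\text{generated by the class of the fiber.}
\end{equation}

We also need the following facts from \cite[Theorems 11.1 and 15.12]{Hi}. Suppose that $G'=G(K)'$ is finite.
\begin{itemize}
\item The universal covering of $M(K)$ is homotopy equivalent to $S^3$.
\item We have $G'\cong H\times\Z/l$, where $H$ is $1$, $Q_8$, $I^*$ or $T_j^*=Q_8\rtimes\Z/3^j$, and $l$ is prime to $2|H|$.
\item The automorphism $\psi$ acts as $-1$ on $\Z/l$. It has order $3$ on $H$ if $H=Q_8$, and is inner on $H$ if $H=I^*$. If $H=T_j^*$, it acts as $-1$ on the abelianization $\Z/3^j$ of $H$.
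\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
Put $G=G(K)$ and $N=M(K)$. Let $O$ be the largest normal subgroup of $G'$ of odd order. It is characteristic in $G$, and $P=G'/O$ is $1$, $Q_8$, $T^*$ or $I^*$.

The group $G'$ embeds in the product of $P$ and the odd part of the abelianization of $G'$. On the second factor $\psi$ acts as $-1$. Since $\psi^2\ne1$, the induced automorphism of $P$ has order $n\ge3$. In particular $P\neq1$, and this automorphism is induced by an isometry $\varphi_a$ of order $n$. The mapping torus of $\varphi_a$ has fundamental group $\Pi=G/O$, which is normally generated by $t$. So it is $M(K_0)$ for a knot $K_0=K(P\backslash S^3,\varphi_a,\theta)$ of order $n$.

The homotopy fiber of $M(K_0)\to B\Pi$ is $S^3$, and $\Pi$ acts trivially on $\pi_3$ of this fiber. The only obstruction to lifting $N\to BG\to B\Pi$ is the pullback of a class in the finite group $H^4(\Pi;\Z)$. It vanishes because $H^4(N;\Z)\cong\Z$. Thus the quotient map $G\to\Pi$ is induced by a based map $g\colon N\to M(K_0)$.

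Let $g$ act on $H_3$ as multiplication by $m$. Since $\pi_2(N)=0$, the map $H_3(N)\to H_3(G)$ is onto. The map $H_3(G)\to H_3(\Pi)$ is an isomorphism after localization at any prime not dividing $|O|$. By \eqref{eq:H3}, $m$ is odd, and it is prime to $15$ if $P=I^*$.

Suppose that $K$ is reflexive, and take $h$ as in Lemma~\ref{lemm:reflexive}. Then $h_*$ induces an automorphism of $\Pi$ sending $t$ to $t^{\pm1}$. Put $x=g^*u_{K_0}$. Proposition~\ref{prop:key}, applied to $g$ and $g\circ h$ with $K_1=K_0$, gives $h^*x=\pm x$.

On the other hand, $x$ equals $\pm m\,u_K$ or $\pm m\,u_K+\vartheta$. As $m$ is odd, Lemma~\ref{lemm:reflexive} gives $h^*x=\pm x+\vartheta$. These two formulas are incompatible, because $x$ has infinite order and $\vartheta\neq0$.
\end{proof}

\begin{remark}
Plotnick and Suciu \cite{PS} tabulated the fibered $2$-knots with spherical fibers. They left reflexivity undecided for the family with $G'\cong Q_8\times\Z/l$ and $l>1$, whose knot quandles have type $6$. Jab{\l}onowski \cite{Ja} recently proved non-reflexivity for $l=7$. Theorem~\ref{theo:finite} covers every $2$-knot with such a commutator subgroup, for every odd $l$.
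\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:key}}\label{app:proof}

We keep the notation of the proposition. Let $A_i\subset F_i$ be the fixed circle of $\varphi_i$. A map $f\colon F_0\to F_1$ is \emph{equivariant} if $f\varphi_0=\varphi_1f$. It then maps $A_0$ into $A_1$, and it defines a map $\hat f\colon M(K_0)\to M(K_1)$ by $\hat f[x,r]=[f(x),r]$.

\begin{lemm}\label{lemm:equivariant}
Let $f$ be equivariant, and suppose that $f$ and its restriction $A_0\to A_1$ both have degree $\pm1$. Then $\hat f^*u_1=\pm u_0+\delta\vartheta$.
\end{lemm}

\begin{proof}
Let $\Z/n$ act on $F_0$ by $\varphi_0$, and on $S^3=V\cup\{\infty\}$ by $R_{\theta_1}$. The fixed set in $S^3$ is a circle. We first show:

\smallskip
$(*)$ \emph{If two equivariant maps $F_0\to S^3$ have the same degree as maps of the fixed circles, then their degrees are congruent modulo $n$. If these degrees are equal, the maps are equivariantly homotopic.}
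\smallskip

Choose a homotopy on $A_0$ with values in the fixed circle. The action on $F_0\setminus A_0$ is free, $S^3$ is $2$-connected, and the action on $\pi_3(S^3)$ is trivial. So the only obstruction to extending the homotopy equivariantly lies in $H^3(F_0/\varphi_0,A_0;\Z)\cong\Z$. Its pullback to $H^3(F_0,A_0;\Z)\cong\Z$ is the difference of the two degrees. The pullback map is multiplication by $n$. This proves $(*)$.

Let $w_i\colon F_i\to S^3$ be the collapse maps in \eqref{eq:u}. Orient $F_i$ and $A_i$ by the charts. Using (i), we may assume that $f$ has degree $+1$ on $A_0$. Then $v=w_1\circ f$ is equivariant, has degree $\pm1$, and has degree $1$ on the fixed circles.

Choose an integer $s>0$ with $s\theta_0\equiv\theta_1\pmod{2\pi}$. The composite of $w_0$ with $(z,y)\mapsto(z^s,y)$ is equivariant, has degree $s$, and has degree $1$ on the fixed circles. By $(*)$, we have $s\equiv\pm1\pmod n$. We now apply (ii) to $K_1$ if necessary, and redefine $v$ accordingly. This does not change the orientation of $A_1$, and it arranges that
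\[
\theta_1=\theta_0+2\pi b\quad\text{for some } b\in\Z .
\]
Then $w_0$ itself is equivariant, and $(*)$ gives $\deg v\equiv1\pmod n$. Since $\deg v=\pm1$ and $n\ge3$, we conclude that $\deg v=1$. By $(*)$ again, $v$ is equivariantly homotopic to $w_0$.

The map $u_1\circ\hat f$ sends $[x,r]$ to $R_{r\theta_1}v(x)$. It is therefore homotopic to $[x,r]\mapsto R_{r\theta_1}w_0(x)$. By \eqref{eq:u}, this is the class $u$ of $K(F_0,\varphi_0,\theta_0+2\pi b)$, which is $u_0+b\vartheta$ by Lemma~\ref{lemm:cohomotopy}. Finally, $\cos(\theta_1/2)=(-1)^b\cos(\theta_0/2)$, so $b\equiv\delta\pmod2$.
\end{proof}

\begin{lemm}\label{lemm:spherical}
Suppose that $F_1=P\backslash S^3$ with $|P|$ even. Let $g,g'\colon N\to M(K_1)$ be based maps that agree on $\pi_1$, and let them act on $H_3$ as multiplication by $d$ and $d'$. Then $d\equiv d'\pmod{|P|}$. If $d=d'$, then $g^*u_1=g'^*u_1$.
\end{lemm}

\begin{proof}
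Put $Y=M(K_1)$. Its universal covering is $S^3\times\R$. Hence $\pi_2(Y)=0$, and $\pi_3(Y)\cong\Z$ has trivial $\pi_1$-action and is generated by the covering map $p\colon S^3\to F_1\subset Y$. The Hurewicz image of $p$ is $|P|$ times the generator $[F_1]$ of $H_3(Y)$.

Replace $N$ by a homotopy equivalent $4$-complex. We may assume that $g$ and $g'$ agree on the $2$-skeleton. Their difference class $o\in H^3(N;\pi_3(Y))\cong\Z$ satisfies $d-d'=\pm|P|\,o$. This gives the congruence.

If $d=d'$, then $o=0$, and we may assume that the maps agree on the $3$-skeleton. On each $4$-cell they differ by an element of $\pi_4(Y)=p_*\pi_4(S^3)$. The map $u_1\circ p$ has the even degree $\pm|P|$, so it annihilates $\pi_4(S^3)\cong\Z/2$. Hence $u_1\circ g$ and $u_1\circ g'$ are homotopic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By (iii), we may assume that $\alpha(t)=t$. Put $P_i=\pi_1(F_i)$. Then $\alpha$ restricts to an isomorphism $P_0\to P_1$ with $\alpha\varphi_{0*}=\varphi_{1*}\alpha$. It suffices to find a map $f$ as in Lemma~\ref{lemm:equivariant} such that $g_1^*u_1=g_0^*\hat f^*u_1$.

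\medskip
\underline{Case 1.} Suppose that the groups $P_i$ are infinite. Since $F_i$ is irreducible, its universal covering $\widetilde F_i$ is contractible. Let $\tilde\varphi_i$ be the lift of $\varphi_i$ that fixes the base point. The group $\Gamma_i=P_i\rtimes\langle\tilde\varphi_i\rangle$ acts on $\widetilde F_i$, and $\alpha$ gives an isomorphism $\Gamma_0\to\Gamma_1$ sending $\tilde\varphi_0$ to $\tilde\varphi_1$.

Let $\widetilde A_i$ be the component of the preimage of $A_i$ through the base point, and let $p$ be a prime dividing $n$. The fixed set of $\tilde\varphi_i^{\,n/p}$ is a union of components of that preimage and contains $\widetilde A_i$. By Smith theory it is $\Z/p$-acyclic. So it equals $\widetilde A_i$, and $\widetilde A_i$ is a line.

It follows that $\widetilde A_i$ is also the fixed set of $\tilde\varphi_i$, and that the class $\ell_i\in P_i$ of $A_i$ has infinite order. An element of $P_i$ fixed by $\varphi_{i*}$ commutes with $\tilde\varphi_i$, so it preserves $\widetilde A_i$. Hence the fixed subgroup of $\varphi_{i*}$ is exactly $\langle\ell_i\rangle$, and $\alpha(\ell_0)=\ell_1^{\pm1}$.

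Choose a based homeomorphism $A_0\to A_1$ realizing this, and lift it to a based map $\widetilde A_0\to\widetilde A_1$. The lift is equivariant for the stabilizers $\langle\ell_i\rangle\times\langle\tilde\varphi_i\rangle$ of these lines. So it extends $\Gamma_0$-equivariantly to the whole preimage of $A_0$. The group $\Gamma_0$ acts freely on the rest of $\widetilde F_0$, and $\widetilde F_1$ is contractible. So the map extends equivariantly to all of $\widetilde F_0$.

The extension descends to a based equivariant map $f\colon F_0\to F_1$ that induces $\alpha|_{P_0}$. It is a homotopy equivalence and restricts to a homeomorphism $A_0\to A_1$. Thus it satisfies the hypotheses of Lemma~\ref{lemm:equivariant}. Moreover $\hat f_*=\alpha$. Since $M(K_1)$ is aspherical, $g_1$ is homotopic to $\hat f\circ g_0$.

\medskip
\underline{Case 2.} Suppose that the groups $P_i$ are finite. As $n\ge3$, the branch knot is the trefoil with $n=3,4,5$, or the $(2,5)$-torus knot with $n=3$; see \cite[Section 4]{TT}. The groups are then $Q_8$, $T^*$, $I^*$ and $I^*$, respectively \cite{Mi}.

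By the orbifold theorem \cite{BLP}, $\varphi_i$ is an isometry of a spherical metric on $F_i$. Every free linear action of one of these groups on $S^3$ has image conjugate in $O(4)$ to the corresponding group $P$ of left multiplications. So we may identify both $F_i$ with $P\backslash S^3$, with the image of $1$ as base point. An element of $SO(4)$ that fixes $1$ is a quaternionic conjugation. Hence $\varphi_i=\varphi_{a_i}$ for some $a_i$ normalizing $P$.

We claim that $\alpha|_P$ is conjugation by a unit quaternion $a$. This is automatic for $Q_8$ and $T^*$, so let $P=I^*$. The hypothesis on the $g_i$ gives $\alpha_*(m[F_0])=\pm m[F_1]$ in $H_3(G(K_1))$. Since $m$ is prime to $120$, it follows from \eqref{eq:H3} that $\alpha|_P$ acts on $H_3(P)$ as $\pm1$.

A non-inner automorphism of $I^*$ sends an element of order $5$ to a conjugate of its square, and an element of order $3$ to a conjugate of itself. The $s$-th power map of a finite cyclic group acts on $H_3$ as $s^2$. So such an automorphism acts as $-1$ on the $5$-primary part of $H_3(I^*)$, and as $+1$ on the $3$-primary part. Therefore $\alpha|_P$ is inner, and the claim follows.

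The quaternions $aa_0$ and $a_1a$ induce the same automorphism of $P$, so they agree up to sign. Thus $f=\varphi_a$ is an equivariant diffeomorphism, and $\hat f_*=\alpha$. The maps $g_1$ and $\hat f\circ g_0$ agree on $\pi_1$, and each acts on $H_3$ as multiplication by $\pm m$. By Lemma~\ref{lemm:spherical}, these two integers are congruent modulo $8$. As $m$ is odd, they are equal. The same lemma now gives $g_1^*u_1=g_0^*\hat f^*u_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. (2) \textbf{162} (2005), 195--290.

\bibitem{CS} S. E. Cappell and J. L. Shaneson, \emph{There exist inequivalent knots with the same complement}, Ann. of Math. (2) \textbf{103} (1976), 349--353.

\bibitem{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, Berlin, 1987.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

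\bibitem{Gl} H. Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem{Go} C. McA. Gordon, \emph{Knots in the 4-sphere}, Comment. Math. Helv. \textbf{51} (1976), 585--596.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{He} H. Hendriks, \emph{Applications de la th\'eorie d'obstruction en dimension 3}, Bull. Soc. Math. France M\'em. \textbf{53} (1977), 81--196.

\bibitem{Hi} J. A. Hillman, \emph{Four-manifolds, geometries and knots}, Geom. Topol. Monogr. \textbf{5}, 2002; arXiv:math/0212142.

\bibitem{HP} J. A. Hillman and S. P. Plotnick, \emph{Geometrically fibred two-knots}, Math. Ann. \textbf{287} (1990), 259--273.

\bibitem{Ja} M. Jab{\l}onowski, \emph{Fibred realizations of the prism quandle $P_7$ in the standard four-sphere}, arXiv:2609.29839.

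\bibitem{Jo} D. Joyce, \emph{A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra \textbf{23} (1982), 37--65.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. (2) \textbf{112} (1980), 441--484.

\bibitem{Mi} J. Milnor, \emph{On the 3-dimensional Brieskorn manifolds $M(p,q,r)$}, Ann. of Math. Studies \textbf{84}, Princeton Univ. Press, 1975, 175--225.

\bibitem{Pa} P. S. Pao, \emph{Nonlinear circle actions on the 4-sphere and twisting spun knots}, Topology \textbf{17} (1978), 291--296.

\bibitem{Pl} S. P. Plotnick, \emph{Equivariant intersection forms, knots in $S^4$, and rotations in 2-spheres}, Trans. Amer. Math. Soc. \textbf{296} (1986), 543--575.

\bibitem{PS} S. P. Plotnick and A. I. Suciu, \emph{Fibered knots and spherical space forms}, J. London Math. Soc. (2) \textbf{35} (1987), 514--526.

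\bibitem{St} N. E. Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. (2) \textbf{48} (1947), 290--320.

\bibitem{Su} A. I. Suciu, \emph{Inequivalent frame-spun knots with the same complement}, Comment. Math. Helv. \textbf{67} (1992), 47--63.

\bibitem{TT} K. Tanaka and Y. Taniguchi, \emph{2-knots with the same knot group but different knot quandles}, arXiv preprint, August 2023.

\bibitem{Ze} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}
\end{document}
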